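# Common Rationality in Concurrent Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the strategies that survive the iterated elimination of strongly dominated strategies in concurrent games with perfect recall and finitely many ω-regular preference levels. The elimination may take infinitely many rounds. We prove that, when actions are observable, its limit is nevertheless an effectively regular set of strategies, for any number of agents. It follows that ATL\* with operators for capability under common rationality can be model checked in elementary time. When only states are observable, the problem is $\Sigma^1_1$-hard, already for two agents, one non-absorbing state and a fixed formula. The positive result uses a closure theorem of independent interest: monadic second-order logic on trees is closed under positive fixed points over sets of infinite branches.

**Keywords:** Logics for Multi-Agent Systems; Iterated Dominance; Model Checking

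## 1 Introduction

Alternating-time temporal logic (ATL) [1] and strategy logic [9, 18] describe what agents can achieve in a concurrent game structure (CGS). To predict what agents will do, one also needs preferences and a notion of rationality. Li, Lorini and Mittelmann [15] supply both: they add preferences over computations and restrict coalitions to strategies that are not strongly (that is, strictly) dominated. Their model-checking procedure covers preferences that depend only on the next state, and their agents assume nothing about one another. They leave iterated dominance for future work.

Iteration gives dominance much of its predictive force. An agent who believes that the others are rational can discard more strategies, and so can an agent who believes that the others reason in this way. The limit describes common belief in rationality [5, 10], and we call its members *commonly rational*. Unlike Nash equilibrium, this notion does not suppose that agents know each other's strategies.

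In a finite matrix game the limit is found by running the elimination. In a finite CGS there may be uncountably many strategies and infinitely many rounds. Each round adds an alternation of strategy quantifiers, and the limit is a fixed point over *sets* of strategies. The usual automata constructions therefore do not apply to it.

In this paper we show that its decidability turns on whether actions are observed. The main results are:

- closure of monadic second-order logic (MSO) on trees under positive fixed points over sets of branches (Theorem 1);
- for observable actions, an MSO definition of the commonly rational strategies that depends only on the agents, action names and goals (Theorem 2);
- as consequences, elementary model checking, polynomial model checking when agents, actions and goals are fixed, finite-memory witnesses, and automatic construction of games from specifications (Theorem 3);
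- $\Sigma^1_1$-hardness of model checking over arbitrary finite CGSs (Theorem 4).

Section 2 reviews related work. Sections 3 and 4 give the semantics and the language. Section 5 presents the embedding into MSO, and Section 6 treats model checking. Complete proofs are in Appendices A–E.

## 2 Related work

The study of common belief in rationality goes back to Bernheim [3] and Pearce [20]. Lipman [16] showed that transfinitely many rounds can be needed in infinite games. We use the transfinite elimination of Chen, Long and Luo [10], with pure strategies and ordinal preferences. Its first round is the notion of rationality in [15].

Berwanger [4] introduced iterated *weak* dominance for games on graphs and represented sets of strategies by tree automata. Brenguier, Raskin and Sassolas [7] determined its complexity. These results concern turn-based games with win/lose objectives, where that process stops after finitely many rounds. A single round has been analysed in quantitative games [6] and concurrent games [2]. Weak dominance is a different solution concept, and our results do not subsume these.

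Strategy logic expresses any fixed number of rounds. As noted in [7], this gives a non-elementary procedure and does not reach the limit. Liu et al. [17] add elimination operators to ATL and study model checking for memoryless strategies. Nakanishi, Takata and Seki [19] analyse verification under common knowledge of rationality for positional strategies. Under both restrictions a finite game has finitely many strategies. We know of no earlier decision procedure, or undecidability result, for the limit of strong dominance in finite CGSs with perfect recall.

Rational verification has mostly used equilibria [13], recently with ω-recognizable preferences [8], which include ours. That observing actions can change the meaning of a strategic operator is known; see Enqvist and Goranko [11].

Our proofs use Rabin's theorem [21, 23], the composition method of Feferman and Vaught [12] and Shelah [22], and Harel's recurring tiling problem [14].

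## 3 Semantics

### 3.1 Preliminaries

Let $\mathit{Agt}=\{1,\dots,n\}$ be a set of agents. Let $\mathit{Act}$ and $\mathit{AP}$ be finite sets of actions and atomic propositions.

**Definition 1 (CGS).** A CGS $M$ consists of a set $W$ of states, a valuation $V:W\to2^{\mathit{AP}}$, non-empty choice sets $\mathit{Act}_i(w)\subseteq \mathit{Act}$, and a successor state for each $w\in W$ and each joint action in $\prod_i\mathit{Act}_i(w)$. It is *public* if distinct joint actions available at a state have distinct successors.

Public CGSs are called joint action disjoint in [15]. They include turn-based games on graphs. Every game in which actions are observed can be presented as a public CGS by recording the last joint action in the state.

**Definition 2 (Strategy).** Fix an initial state $w$. A strategy of agent $i$ maps each finite path of states starting at $w$ to an action available to $i$ at its last state. The set of these strategies is $\Sigma_i$.

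A strategy profile determines an infinite path, its *outcome*. A *family* is a tuple $Z=(Z_i)_{i\in \mathit{Agt}}$ with $Z_i\subseteq\Sigma_i$. We write $Z_{-i}=\prod_{j\ne i}Z_j$. Tuples of sets are always compared componentwise.

### 3.2 Adding preferences and iterated dominance

**Definition 3 (Goals).** The goals of agent $i$ are ω-regular languages $L_{i,1},\dots,L_{i,m}$ over $2^{\mathit{AP}}$, given by LTL formulas or Büchi automata. The payoff $u_i(\lambda)$ of an infinite path $\lambda$ is the largest $k$ with $V(\lambda)\in L_{i,k}$, or $0$ if there is none. A *signature* consists of $\mathit{Agt}$, $\mathit{Act}$, $\mathit{AP}$ and the goals.

Only the order of payoffs matters. The definition thus covers every total preorder with finitely many classes, each of them ω-regular. For $\sigma\in\Sigma_i$ and $\tau\in\Sigma_{-i}$, we write $u_i(\sigma,\tau)$ for the payoff of their outcome.

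**Definition 4 (Common rationality).** A strategy $\sigma'\in\Sigma_i$ *dominates* $\sigma\in\Sigma_i$ against $Z_{-i}$ if $u_i(\sigma',\tau)>u_i(\sigma,\tau)$ for all $\tau\in Z_{-i}$. The undominated strategies are
$$U_i(Z)=\{\sigma\in\Sigma_i:\ \forall\sigma'\in\Sigma_i\ \exists\tau\in Z_{-i}\quad u_i(\sigma,\tau)\ge u_i(\sigma',\tau)\}.$$
Put $R^0=(\Sigma_i)_i$ and $R^{\alpha+1}=U(R^\alpha)$, and take intersections at limit ordinals. The *commonly rational* strategies at $w$ form the family $R=\bigcap_\alpha R^\alpha$. A family $Z$ is *self-justifying* if $Z\subseteq U(Z)$.

The following basic properties are proved in Appendix A.

**Fact 1.**

1. $R=U(R)$, and $R$ contains every self-justifying family.
2. If $Z_{-i}\neq\emptyset$, every strategy of $i$ belongs to $U_i(Z)$ or is dominated against $Z_{-i}$ by a member of $U_i(Z)$.
3. Every $R_i$ is non-empty.

By items 2 and 3, the process is unchanged if only strategies that have not yet been eliminated may serve as dominators.

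**Example 1 (Relay).** Two agents take turns holding a parcel. The holder may pass it or drop it. Dropping ends the game, with payoff $0$ for the holder and $1$ for the other agent. If nobody drops it, both get $1$.

By induction, $R^k$ consists of the strategies that do not drop before time $k$. Indeed, against $R^k$, dropping first at time $k$ is dominated by never dropping. Dropping first at $t>k$ is undominated, because the opponent may drop at $t-1$. The process thus takes exactly $\omega$ rounds.

## 4 Language

The state formulas $\varphi$ and path formulas $\psi$ of CR-ATL\* (ATL\* with common rationality) are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle C\rangle\!\rangle_E\,\psi,\qquad
\psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid \mathsf X\psi\mid\mathsf G\psi\mid\psi\,\mathsf U\,\psi,$$
where $p\in \mathit{AP}$ and $C,E\subseteq \mathit{Agt}$. In the fragment CR-ATL, each strategic operator is followed by a single temporal operator applied to state formulas.

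The Boolean and temporal clauses are standard. Given a state $w$, let $\Sigma_i^E$ be the set $R_i$ at $w$ if $i\in E$, and $\Sigma_i$ otherwise. Then $M,w\models\langle\!\langle C\rangle\!\rangle_E\,\psi$ iff
$$\exists\sigma\in\prod_{i\in C}\Sigma_i^E\ \ \forall\tau\in\prod_{i\notin C}\Sigma_i^E:\quad\text{the outcome of }(\sigma,\tau)\text{ satisfies }\psi .$$

Taking $E=\emptyset$ gives ordinary capability. Taking $E=C$ gives the rational capability of [15], with the limit in place of the first round. The formula $\langle\!\langle\emptyset\rangle\!\rangle_{\mathit{Agt}}\,\psi$ says that common rationality guarantees $\psi$.

**Example 2 (Relay, cont.).** The formula $\langle\!\langle\emptyset\rangle\!\rangle_{\mathit{Agt}}\,\mathsf G\neg\mathit{dropped}$ holds initially. It would fail if $R$ were replaced by any $R^k$ with $k$ finite.

## 5 Branch fixed points and embedding

We first extend the reach of MSO to fixed points over branches. We then reduce common rationality to such a fixed point.

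### 5.1 Fixed points over branches

Let $D$ be a finite non-empty set. We use MSO on the tree $D^*$, with variables for sets of nodes. The atoms are $X\subseteq Y$ and $\mathrm{Succ}_d(X,Y)$, the latter meaning that $xd\in Y$ for some $x\in X$. Single nodes, the prefix order and infinite branches are definable as usual, a branch being identified with its set of prefixes.

The *depth* of a formula is the nesting depth of its quantifier blocks $\exists X_1\dots\exists X_k$, with $\forall$ read as $\neg\exists\neg$. *Elementary* means bounded by a tower of exponentials of fixed height.

Now allow predicates $P=(P_1,\dots,P_r)$, interpreted as arbitrary sets of branches. The atom $P_l(X)$ says that $X$ is a branch in $P_l$. A formula without these atoms is *pure*.

**Theorem 1.** *Let $\theta_l(\pi,\bar N;P)$, for $1\le l\le r$, be formulas in which $P$ occurs only positively. For each value of the set variables $\bar N$, let $G$ be the greatest fixed point of the operator*
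$$\Theta_l(P)=\{\pi\in D^\omega:\theta_l(\pi,\bar N;P)\}.$$
*One can compute pure formulas $\gamma_l(\pi,\bar N)$ that define $G_l$ for all $\bar N$. For inputs of bounded depth, the output has bounded depth and is computed in elementary time.*

Least fixed points follow by duality. The proof is in Appendix B. Its idea is that, once suitable facts about the side subtrees of a branch are recorded as node labels, membership of that branch in $G$ is determined by a finite Boolean fixed point.

### 5.2 Embedding

Let $M$ be public, let $w\in W$, and put $D=\mathit{Act}^n$. Finite paths from $w$ correspond bijectively to the *executable* nodes of $D^*$, that is, to the sequences of joint actions that can be performed from $w$. The *tree of $(M,w)$* is the tuple $\bar N$ consisting of the set of executable nodes and, for each atom, the set of executable nodes at which it holds. A strategy is coded by one set of nodes for each action.

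**Theorem 2.** *From a signature one can compute, in elementary time, pure formulas $\mathrm{Rat}_i(\sigma,\bar N)$ with the following property. On the tree of any pointed public CGS over that signature, finite or infinite, $\mathrm{Rat}_i$ defines $R_i$. The depth of these formulas is bounded by an absolute constant.*

The proof is in Appendix C. It examines the first node at which commonly rational outcomes can differ. Comparing two strategies that choose different actions there requires only finitely many sets of plays. Comparing strategies that choose the same action leads into the subgames and threatens an unbounded recursion.

That recursion closes after two steps. An agent who faces two possible choices of the others can justify a strategy in one subgame while behaving freely in the other, and at most one agent lacks this option. What remains is a fixed point over sets of plays, to which Theorem 1 applies.

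## 6 Model checking

Model checking asks, given a signature, a finite CGS $M$, a state $w$ and a formula $\varphi$, whether $M,w\models\varphi$. The next theorem is proved in Appendix D.

**Theorem 3.**

1. *Model checking CR-ATL\* over public CGSs is decidable in elementary time. Whenever $\langle\!\langle C\rangle\!\rangle_E\,\psi$ holds, finite-memory witnessing strategies for $C$ can be computed.*
2. *For fixed agents, action names and goals, model checking CR-ATL over public CGSs takes polynomial time.*
3. *Given a signature and a CR-ATL\* formula, it is decidable whether some public CGS over that signature satisfies the formula. If so, a finite one can be constructed.*

In item 1, the opponents and the potential dominators still range over perfect-recall strategies. Item 3 allows a designer who knows the agents' goals to construct a game in which common rationality guarantees a specification.

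Observability cannot be dropped, even though every agent always knows the current state.

**Theorem 4.** *Over arbitrary finite CGSs, model checking the fixed formula $\langle\!\langle\{1\}\rangle\!\rangle_{\{1\}}\mathsf G\,p$ is $\Sigma^1_1$-hard. This holds for two-agent games with one non-absorbing state and payoffs in $\{0,1,2,3\}$ that depend only on which absorbing state, if any, is reached.*

The proof is in Appendix E. A strategy spells out a row of a tiling. It is dominated by a copy that the opponent cannot distinguish from it during play, unless some surviving strategy of the opponent spells out the next row.

The preferences in Theorem 4 are stable in the sense of [15]. Theorems 3 and 4 also show that recording the last joint action in the state, which preserves ATL, cannot preserve CR-ATL.

## 7 Conclusion

Common rationality can be verified in concurrent games with observable actions, for any number of agents and any finite hierarchy of ω-regular goals. Without observable actions the problem is not even arithmetical.

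We have not determined the exact complexity of the public case when the signature is part of the input. Our arguments also leave open the corresponding questions for iterated weak dominance and for dominance by mixed strategies.

## A Proof of Fact 1

The operator $U$ is monotone. Hence the sequence $(R^\alpha)$ decreases to its greatest fixed point, and item 1 is the Knaster–Tarski theorem.

For item 2, dominance against $Z_{-i}$ is transitive. Along a chain of dominations, the payoff against any fixed $\tau\in Z_{-i}$ strictly increases, so the chain has at most $m$ steps. This argument applies to every game with payoffs in $\{0,\dots,m\}$, in particular to subgames.

For item 3, suppose that $\alpha$ is least such that some $R_i^\alpha$ is empty. Every strategy of $i$ is then dominated against $R^\beta_{-i}$ for some $\beta<\alpha$. Choose $\sigma_0,\dots,\sigma_{m+1}$ such that $\sigma_{k+1}$ dominates $\sigma_k$ against $R_{-i}^{\beta_k}$, with $\beta_k<\alpha$. For $\beta=\max_k\beta_k$ there is some $\tau\in R^\beta_{-i}$. Against $\tau$ these strategies earn $m+2$ distinct payoffs, which is impossible. ∎

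## B Proof of Theorem 1

For $h\in D^*$ and $d\in D$, the *piece* $C(hd)$ is the set $hD^*\setminus hdD^*$. Its *root* is $h$. A branch *ends in* this piece if it passes through $h$ but not through $hd$.

For a branch $\pi=d_0d_1\dots$, the pieces $C_t=C(d_0\dots d_t)$ partition the tree. Every other branch ends in exactly one of them, while $\pi$ ends in none. We write $P(\pi)\in\{0,1\}^r$ for the vector recording which $P_l$ contain $\pi$.

A *local property* of sets $\bar X$ at a piece $C(hd)$ is a condition that depends only on $hd$, on $\bar X\cap C(hd)$, and on the restriction of $P$ to the branches ending in that piece. The next lemma is an instance of the composition method [12, 22].

**Lemma 1.** *For each formula $\theta(\bar X;P)$ there are local properties $\eta_1,\dots,\eta_s$ and MSO formulas $\beta_v(I_1,\dots,I_s)$ over $(\mathbb N,<)$, for $v\in\{0,1\}^r$, such that for all $\bar X$, $P$ and $\pi$,*
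$$\theta(\bar X;P)\iff\beta_{P(\pi)}(I_1,\dots,I_s),\qquad\text{where } I_j=\{t:\eta_j\text{ holds at }C_t\}.$$
*The number $s$ and the formulas $\beta_v$ are computable. If $\theta$ has bounded depth, they are computable in elementary time and the $\beta_v$ have bounded depth.*

*Proof.* We use induction on $\theta$. The atoms have the required form:

- $X\subseteq Y$ holds iff it holds in every piece.
- $\mathrm{Succ}_d(X,Y)$ holds iff it holds inside a piece, or there is $t$ such that $d_t=d$, the root of $C_t$ is in $X$, and the root of $C_{t+1}$ is in $Y$.
- $P_l(X)$ holds in exactly two cases. Either $X$ meets every piece exactly in its root and $v_l=1$. Or, for some $t$, it meets the earlier pieces exactly in their roots, misses the later ones, and agrees on $C_t$ with a branch of $P_l$ ending in $C_t$.

For Boolean combinations, concatenate the lists of local properties and combine the formulas $\beta_v$.

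Consider $\exists\bar Y\theta$. For each $e\in\{0,1\}^s$, let $\eta'_e$ say that some choice of $\bar Y$ inside the piece gives $(\eta_1,\dots,\eta_s)$ the truth values $e$. Let $\beta'_v$ say that there are $I_1,\dots,I_s$ satisfying $\beta_v$ such that $\eta'_e$ holds at every index whose membership vector in these sets is $e$. This is correct because $\bar Y$ can be chosen independently in different pieces.

Each quantifier block costs one exponential in size and a constant in depth. ∎

We now prove the theorem. Apply Lemma 1 to the formulas $\theta_l(\pi,\bar N;P)$, decomposing along $\pi$ itself, and merge their local properties into one list $\eta_1,\dots,\eta_s$. Let $\theta_l^v(\pi,\bar Y)$ be the pure formula that evaluates the corresponding $\beta_v$ along $\pi$, with $I_j=\{t:d_0\dots d_t\in Y_j\}$. Define
$$\delta_l(\pi,\bar Y)\ =\ \text{“$\pi$ is a branch”}\ \wedge\bigvee_{v:\,v_l=1}\ \bigwedge_{k:\,v_k=1}\theta_k^v(\pi,\bar Y).$$

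Fix $\bar N$. We claim that, for some $\bar Y$, each $\delta_l(\cdot,\bar Y)$ defines $G_l$.

Let $Y_j$ contain $hd$ iff $\eta_j$ holds at $C(hd)$ for the sets $\{h\}$ and $\bar N\cap C(hd)$ and the predicates $G$. A branch $\pi$ meets each of its own pieces exactly in the root and ends in none of them. Hence, for every $P'$ that agrees with $G$ on all branches other than $\pi$,
$$\pi\in\Theta_k(P')\iff\theta_k^{P'(\pi)}(\pi,\bar Y).\tag{1}$$

If $\pi\in G_l$, then $v=G(\pi)$ witnesses $\delta_l(\pi,\bar Y)$, by (1) and $G=\Theta(G)$.

Conversely, let $v$ witness $\delta_l(\pi,\bar Y)$. Let $P'$ be $G$ with its value at $\pi$ changed to $v$. By (1), $\pi\in\Theta_k(P')$ whenever $v_k=1$. Monotonicity gives
$$G\cup P'\ \subseteq\ \Theta(G)\cup\Theta(P')\ \subseteq\ \Theta(G\cup P').$$
As $G$ is the greatest fixed point, $P'\subseteq G$, and so $\pi\in G_l$. This proves the claim.

Finally, put
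$$\gamma_l(\pi,\bar N)=\exists\bar Y\Big(\delta_l(\pi,\bar Y)\wedge\bigwedge_k\forall\rho\,\big(\delta_k(\rho,\bar Y)\to\theta_k(\rho,\bar N;\delta(\cdot,\bar Y))\big)\Big).$$
The second conjunct says that the tuple $P$ defined by $\delta(\cdot,\bar Y)$ satisfies $P\subseteq\Theta(P)$, which implies $P\subseteq G$. By the claim, $G$ itself is such a tuple. Thus $\gamma_l$ defines $G_l$. The bounds follow from Lemma 1. ∎

## C Proof of Theorem 2

Fix the tree of a pointed public CGS. In this appendix all nodes are executable, and a *play* is a branch of executable nodes. A strategy $\sigma$ of $i$ *allows* a node or a play if $\sigma(h)=d_i$ for each of its prefixes $hd$. The outcome of a profile is the unique play allowed by all its components.

Suppose first that all profiles in $\prod_iR_i$ have the same outcome $\lambda$. Then
$$R_i=\{\sigma\in\Sigma_i:\sigma\text{ allows }\lambda\}.\tag{2}$$
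Indeed, every member of $R_i$ allows $\lambda$, by Fact 1(3). Conversely, a strategy allowing $\lambda$ has the same outcomes against $R_{-i}$ as a member of $R_i$, so it lies in $U_i(R)=R_i$.

In C.1–C.3 we assume that there are at least two such outcomes. Let $f$ be their longest common prefix, and let $A_i$ be the choice set of $i$ at $f$. Put
$$B_i=\{\sigma(f):\sigma\in R_i\},\qquad B=\prod_iB_i,\qquad F_i=\{\sigma\in\Sigma_i:\sigma\text{ allows }f,\ \sigma(f)\in B_i\}.$$
Then $|B|\ge2$ and $R_i\subseteq F_i$.

Let $g_i$ be the largest payoff that some strategy of $i$ not allowing $f$ guarantees against all opposing profiles whose components allow $f$. If every strategy of $i$ allows $f$, put $g_i=0$.

### C.1 Decomposing dominance

For $d\in\prod_iA_i$, *cell $d$* is the subgame rooted at $fd$, with payoffs computed on whole plays. Let $\Sigma_{i,d}$ be the set of strategies of $i$ in this cell, and let $\sigma|d$ be the restriction of $\sigma$ to it. The plays allowed by $s\in\Sigma_{i,d}$ are those that pass through $fd$ and follow $s$ from there on. Because the CGS is public, a strategy can be chosen independently in different cells.

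Call a family $Z$ *framed* if each $Z_i$ is a subset of $F_i$ that is closed under changing strategies at nodes incomparable with $f$ in the prefix order. The family $R$ is framed, since such changes do not affect outcomes against $R_{-i}$.

The *challenges* of $i$ are the elements of $K_i=A_i\cup\{\star\}$. Challenge $c\in A_i$ stands for the competing strategies that allow $f$ and choose $c$ there. Challenge $\star$ stands for those that do not allow $f$.

A *table* $X$ consists of sets $X_{i,d,c}\subseteq\Sigma_{i,d}$, for $i\in \mathit{Agt}$, $d\in B$ and $c\in K_i$. An entry is *diagonal* if $c=d_i$. A table defines the framed family
$$S_i(X)=\{\sigma\in F_i:\ \forall c\in K_i\ \exists d\in B\ \ (d_i=\sigma(f)\text{ and }\sigma|d\in X_{i,d,c})\}.$$

Conversely, a framed family $Z$ defines a table $\mathrm{Res}(Z)$ of the strategies that *resist* each challenge.

- For $c\in A_i$, put $d'=(c,d_{-i})$. Then $s\in\mathrm{Res}(Z)_{i,d,c}$ iff for every $s'\in\Sigma_{i,d'}$ there is $\tau\in Z_{-i}$ with $\tau(f)=d_{-i}$ and $u_i(s,\tau|d)\ge u_i(s',\tau|d')$.
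- We have $s\in\mathrm{Res}(Z)_{i,d,\star}$ iff there is $\tau\in Z_{-i}$ with $\tau(f)=d_{-i}$ and $u_i(s,\tau|d)\ge g_i$.

**Lemma 2.** *If $Z$ is framed, then $S_i(\mathrm{Res}(Z))=F_i\cap U_i(Z)$.*

*Proof.* If $Z_{-i}$ is empty, both sides are empty. Otherwise let $\sigma\in F_i$ and $a=\sigma(f)$.

A competitor that allows $f$ and chooses $c$ there selects its behaviour independently in the cells $(c,b)$, for $b\in B_{-i}$. Hence some such competitor dominates $\sigma$ iff, for every $b$, some strategy in cell $(c,b)$ beats $\sigma|(a,b)$ against all $\tau\in Z_{-i}$ with $\tau(f)=b$. This says precisely that $\sigma$ resists $c$ in no cell.

Suppose that $\sigma$ resists $\star$ in no cell. Then it earns less than $g_i$ against all of $Z_{-i}$. So $g_i>0$, and a strategy guaranteeing $g_i$ dominates $\sigma$.

Suppose instead that $u_i(\sigma,\tau)\ge g_i$ for some $\tau\in Z_{-i}$, and let $\sigma'$ not allow $f$. By the definition of $g_i$, there is $\tau'$ whose components allow $f$ and for which $u_i(\sigma',\tau')\le g_i$. Change $\tau$ to agree with $\tau'$ at all nodes incomparable with $f$. The result is in $Z_{-i}$. It has the same outcome as $\tau$ against $\sigma$, and the same outcome as $\tau'$ against $\sigma'$. Thus $\sigma'$ does not dominate $\sigma$. ∎

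Put $X^R=\mathrm{Res}(R)$. Lemma 2 and Fact 1 give
$$S(X^R)=R,\qquad X^R=\mathrm{Res}(S(X^R)),\tag{3}$$
$$X=\mathrm{Res}(S(X))\ \Longrightarrow\ S(X)\subseteq R.\tag{4}$$

### C.2 Off-diagonal entries

For $j\in \mathit{Agt}$, $e\in B$ and $J\subseteq K_j$, let $\mathrm{Pl}(X)_{j,e,J}$ be the set of plays allowed by some member of $\bigcap_{c\in J}X_{j,e,c}$. The empty intersection is $\Sigma_{j,e}$. Thus $\mathrm{Pl}(X)$ is a finite tuple of sets of plays. Let $P$ range over tuples with the same indices.

Let $d\in B$, let $c\in A_i\setminus\{d_i\}$, and put $d'=(c,d_{-i})$. Let $\lambda$ and $\lambda'$ be plays through $fd$ and $fd'$. For $j\ne i$, the condition $\mathrm{Comp}_j(\lambda,\lambda';P)$ says that one can choose, for each $e\in B$ with $e_j=d_j$, a set $J_e\subseteq K_j$ and a play $\rho_e\in P_{j,e,J_e}$ so that
$$\bigcup_eJ_e=K_j,\qquad\rho_d=\lambda,\qquad\rho_{d'}=\lambda'\ \text{ if }d'\in B.$$
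The condition $\mathrm{Comp}_j(\lambda;P)$ is the same without the last clause.

Define a table $\mathrm{Off}(P)$ as follows.

- For $c\in A_i\setminus\{d_i\}$, entry $(i,d,c)$ contains $s$ iff the following holds for every $s'\in\Sigma_{i,d'}$: there are plays $\lambda$ allowed by $s$ and $\lambda'$ allowed by $s'$ with $u_i(\lambda)\ge u_i(\lambda')$ and $\mathrm{Comp}_j(\lambda,\lambda';P)$ for all $j\ne i$.
- Entry $(i,d,\star)$ contains $s$ iff $s$ allows a play $\lambda$ with $u_i(\lambda)\ge g_i$ and $\mathrm{Comp}_j(\lambda;P)$ for all $j\ne i$.
- The diagonal entry $(i,d,d_i)$ is all of $\Sigma_{i,d}$.

**Lemma 3.** *For every table $X$, the tables $\mathrm{Off}(\mathrm{Pl}(X))$ and $\mathrm{Res}(S(X))$ have the same off-diagonal entries.*

*Proof.* We show that $\mathrm{Comp}_j(\lambda,\lambda';\mathrm{Pl}(X))$ holds iff some $\tau\in S_j(X)$ allows both plays.

Given such a $\tau$, take $J_e=\{k\in K_j:\tau|e\in X_{j,e,k}\}$. These sets cover $K_j$. Take for $\rho_e$ a play allowed by $\tau|e$, using $\lambda$ and $\lambda'$ in their cells.

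Conversely, given the $J_e$ and $\rho_e$, choose for each $e$ a member of $\bigcap_{k\in J_e}X_{j,e,k}$ that allows $\rho_e$. Let $\tau$ follow $f$, choose $d_j$ there, and use these strategies in their cells. If $d'\notin B$, let it follow $\lambda'$ in cell $d'$. Then $\tau\in S_j(X)$, and $\tau$ allows both plays.

The same argument applies to a single play. The opponents of $i$ choose their strategies independently, and a play allowed by all components of a profile is its outcome. So the off-diagonal clauses of $\mathrm{Off}$ restate those of $\mathrm{Res}$. ∎

### C.3 Diagonal entries

Define the projections
$$\mathrm{Pr}_{j,d}(X)=\{\tau|d:\tau\in S_j(X),\ \tau(f)=d_j\}.$$
Let $\mathrm{Diag}(X)$ have the off-diagonal entries of $X$ and the diagonal entries of $\mathrm{Res}(S(X))$. Its entry $(i,d,d_i)$ is therefore the set of strategies undominated in cell $d$ against $\prod_{j\ne i}\mathrm{Pr}_{j,d}(X)$. Put
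$$\Psi(P)=\mathrm{Diag}(\mathrm{Diag}(\mathrm{Off}(P))).$$
All these operators are monotone. Let $P^*$ be the greatest fixed point of $P\mapsto\mathrm{Pl}(\Psi(P))$.

**Lemma 4.** $S(\Psi(P^*))=R$.

*Proof.* By (3) and Lemma 3, we have $X^R\subseteq\mathrm{Off}(\mathrm{Pl}(X^R))$ and $\mathrm{Diag}(X^R)=X^R$. Hence $X^R\subseteq\Psi(\mathrm{Pl}(X^R))$. Applying $\mathrm{Pl}$ and the maximality of $P^*$ gives $\mathrm{Pl}(X^R)\subseteq P^*$. It follows that $X^R\subseteq\Psi(P^*)$, and so $R\subseteq S(\Psi(P^*))$.

For the converse, put
$$X^0=\mathrm{Off}(P^*),\qquad X^1=\mathrm{Diag}(X^0),\qquad X^2=\mathrm{Diag}(X^1)=\Psi(P^*).$$
The diagonal entries of $X^0$ are full, so $X^0\supseteq X^1\supseteq X^2\supseteq X^R$. In particular, all projections of these tables are non-empty.

The tables $X^0,X^1,X^2$ have the same off-diagonal entries. Since $P^*=\mathrm{Pl}(X^2)$, Lemma 3 shows that these are the off-diagonal entries of $\mathrm{Res}(S(X^2))$. By (4), it remains to prove that $\mathrm{Diag}(X^2)=X^2$. For this it suffices that $X^1$ and $X^2$ have the same projections.

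*Case 1: an agent $j$ with $|B_{-j}|\ge2$.* We show that $\mathrm{Pr}_{j,d}(X^0)\subseteq\mathrm{Pr}_{j,d}(X^2)$, so that all three tables have the same projections for $j$.

Let $\tau\in S_j(X^0)$ with $\tau(f)=d_j$. Choose $e\in B$ with $e_j=d_j$ and $e\neq d$. Apply Fact 1(2) in cell $e$, against the non-empty set $\prod_{l\ne j}\mathrm{Pr}_{l,e}(X^1)$. This gives a strategy $t\in X^2_{j,e,e_j}$ that equals $\tau|e$ or dominates it against that set.

Since $\mathrm{Pr}_{l,e}(X^2)\subseteq\mathrm{Pr}_{l,e}(X^1)$, the strategy $t$ earns at least as much as $\tau|e$ against every profile in $S_{-j}(X^2)$ that chooses $e_{-j}$ at $f$. By the definition of $\mathrm{Res}$, it lies in every off-diagonal entry $X^2_{j,e,c}$ that contains $\tau|e$.

Replace $\tau|e$ by $t$. The resulting strategy still meets the requirement of $S_j(X^2)$ for each challenge other than $d_j$, and it meets the requirement for $d_j$ in cell $e$. So it belongs to $S_j(X^2)$. Its restriction to cell $d$ is still $\tau|d$.

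*Case 2: an agent $i$ with $|B_{-i}|=1$.* Then $|B_i|\ge2$, so every other agent falls under Case 1. The diagonal entries of $i$ in $X^1$ and $X^2$ are computed from the other agents' projections in $X^0$ and $X^1$, which coincide. Thus $X^1$ and $X^2$ have the same entries for $i$, and hence the same projections for $i$. ∎

### C.4 The formula

The sets $A_i$ and $B_i$ and the numbers $g_i$ range over a finite set determined by the signature. Fix any values for them, and treat $f$ as a free variable.

The statements "$\sigma$ is a strategy", "$\sigma$ allows $\lambda$" and "$\sigma$ and $s$ agree in cell $d$" have MSO definitions of bounded depth. So does "$u_i(\lambda)\ge k$", since one block of quantifiers guesses a run of a Büchi automaton along $\lambda$. A strategy profile is also quantified in one block.

The definitions of $S$, $\mathrm{Pl}$, $\mathrm{Off}$, $\mathrm{Pr}$ and $\mathrm{Diag}$ use only these statements, quantification over strategies and plays, and finite conjunctions and disjunctions. Each uses its argument positively. Composing them a fixed number of times therefore defines $P\mapsto\mathrm{Pl}(\Psi(P))$ by positive formulas of bounded depth and elementary size. By Theorem 1, the tuple $P^*$, and hence the family $S(\Psi(P^*))$, has a pure definition of bounded depth with parameters $f$ and $\bar N$.

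Call a family a *candidate* if it is defined in this way for some choice of the finite data and some node $f$ with choice sets $A_i$, or if it has the form (2) for some play $\lambda$. Let $\mathrm{Rat}_i(\sigma,\bar N)$ say:

> there is a self-justifying candidate $Z$ with $\sigma\in Z_i$.

This is a pure formula of bounded depth, computable in elementary time. It consists of a finite disjunction, a quantifier over $f$ or $\lambda$, and the condition $Z\subseteq U(Z)$ of Definition 4.

Every self-justifying candidate is contained in $R$. By (2) or Lemma 4, $R$ is itself a self-justifying candidate. Hence $\mathrm{Rat}_i$ defines $R_i$. ∎

## D Proof of Theorem 3

We use the following standard facts [21, 23].

- A pure formula translates effectively into a parity tree automaton. Each level of quantifier blocks costs a bounded number of exponentials, so the translation is elementary for bounded depth.
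- Emptiness is decidable, and a non-empty automaton accepts a computable regular tree, that is, one with finitely many distinct subtrees.
- Acceptance of the unfolding of a finite graph reduces to a parity game on the product. For a fixed automaton this game is solvable in polynomial time.

*Item 1.* Evaluate state subformulas from the inside out, labelling the states at which they hold. Once its state subformulas have been replaced by labels, $\langle\!\langle C\rangle\!\rangle_E\,\psi$ is expressed by an MSO formula of bounded depth: write out its truth condition, using $\mathrm{Rat}_i$ for $i\in E$ and a Büchi automaton for $\psi$. Checking this formula at each state takes elementary time.

Now leave the strategies of $C$ free and take the product of the resulting automaton with $M$. This gives an automaton accepting exactly the witnesses at a given state. A regular tree accepted by it describes finite-memory strategies.

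*Item 2.* With agents, actions and goals fixed, CR-ATL has finitely many combinations of a strategic and a temporal operator. Each corresponds to one fixed automaton, with at most two extra labels for its arguments. The procedure above then solves polynomially many parity games, each of polynomial size and with a bounded number of priorities.

*Item 3.* Relativizing $\mathrm{Rat}_i$ to subtrees translates the whole formula into MSO. Add the requirement that the executable nodes form a non-empty prefix-closed set, and that the executable children of each executable node form a non-empty product of action sets.

The tree of any pointed public CGS meets this requirement. Conversely, a tree that meets it is the tree of a public CGS whose states are its executable nodes. Satisfiability is therefore decidable. If the formula is satisfiable, it has a regular model. Taking as states the pairs of a labelled subtree and a last joint action gives a finite public CGS with that tree. ∎

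## E Proof of Theorem 4

### E.1 The game

The following problem is $\Sigma^1_1$-complete [14]. Given a finite set of tiles, horizontal and vertical compatibility relations, and a distinguished tile, is there a tiling of $\mathbb N\times\mathbb N$ whose first row contains the distinguished tile infinitely often?

Add to each tile a bit that alternates horizontally and is preserved vertically. Then no tile can be its own right neighbour. Let $T$ be the resulting set of tiles, and let $T_0$ consist of the two copies of the distinguished tile. List the horizontally incompatible ordered pairs as $(a_1,b_1),\dots,(a_q,b_q)$.

The *letters* are the elements of $\Gamma=T\times\{0,\dots,q+1\}$. The second component is the *phase*. Define a relation $\to$ on letters by
$$(a,j)\to(a,j+1)\ \text{ for }j\le q,\qquad (a,q+1)\to(b,1)\ \text{ if $b$ may be placed above $a$}.$$
Put
$$\Gamma_0=T\times\{0\},\qquad Q=\{(b_j,j):1\le j\le q\},$$
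$$L=\{(a_j,j+1):1\le j\le q\}\cup\{(a,0):a\notin T_0\}.$$

At the non-absorbing state $w$, both agents have the following actions:

- each letter $x\in\Gamma$ and its *shadow* $x^*$;
- the actions $\mathsf{end}$, $\mathsf{cut}$ and $\mathsf{cash}$;
- an *inspection* $\mathsf{ins}_y$ for each $y\in\Gamma\cup\{\mathsf{end}\}$.

The game stays at $w$ if both agents play letters, or if one plays $x^*$ and the other plays a letter $y$ with $x\to y$. Staying forever pays $0$ to both. Every other joint action $(a,b)$ leads to its own absorbing state, where each agent has a single action. The payoffs there are $v(a,b)$ for agent 1 and $v(b,a)$ for agent 2, with $v$ as follows.

| Own action | Against $\mathsf{ins}_y$ | Against $\mathsf{end}$ | Otherwise |
|---|---|---|---|
| $x\in\Gamma\setminus L$ | 2 if $y=x$, else 0 | 0 | 0 |
| $x\in L\cup\{\mathsf{end}\}$ | 1 if $y=x$, else 0 | 0 | 0 |
| $x^*$ | 3 if $y=x$, else 1 | 3 | 3 |
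| $\mathsf{cut}$ | 3 if $y\in Q$, else 1 | 0 | 3 |
| $\mathsf{cash}$ | 3 if $y\in L$, else 1 | 2 | 2 |
| $\mathsf{ins}_x$ | 0 | 0 | 3 |

These payoffs are given by reachability goals, using atoms that mark the payoffs of the absorbing states.

A strategy is a sequence of actions, since $w$ is the only state at which there is a choice. We write it only up to its first action that is neither a letter nor a shadow, because such an action always leaves $w$. By symmetry $R_1=R_2$, and we denote this set by $R$.

Let $p$ hold at $w$ and at the absorbing states $(a,b)$ with $a\in\Gamma_0$. Every strategy of agent 1 in $\Gamma_0^\omega$ enforces $\mathsf Gp$. A strategy whose first action outside $\Gamma_0$ occurs at time $t$ fails against $t$ letters followed by $\mathsf{end}$. Thus
$$w\models\langle\!\langle\{1\}\rangle\!\rangle_{\{1\}}\mathsf Gp\iff R\cap\Gamma_0^\omega\ne\emptyset .$$
We show that this holds iff the required tiling exists.

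### E.2 From survival to a tiling

A *row* is a strategy in $\Gamma^\omega$ or in $\Gamma^*\mathsf{end}$. A row earns at most $2$.

**Lemma 5.** *Let $\alpha\in R$ be a row.*

1. *If $\alpha$ is infinite, there is an infinite row $\beta\in R$ with $\alpha_s\to\beta_s$ for all $s$.*
2. *If $\alpha_t\in Q$, there is a row $\beta_0\dots\beta_{t-1}\mathsf{end}\in R$ with $\alpha_s\to\beta_s$ for all $s<t$.*
3. *If $\alpha_t\in L$, then $\alpha$ has a letter outside $L$ at some position $s>t$.*

*Proof.* Let $t\le\omega$, and suppose that $\alpha'$ plays the shadows of the letters of $\alpha$ at all times before $t$. By Fact 1(1), there is $\beta\in R$ against which $\alpha$ earns at least as much as $\alpha'$.

We claim that, for all $s<t$, the action $\beta_s$ is a letter and $\alpha_s\to\beta_s$. Otherwise consider the first failure $s$. Both plays are still at $w$ at time $s$, and the play of $\alpha'$ leaves it then. If $\beta_s=\mathsf{ins}_y$ with $y\ne\alpha_s$, then $\alpha'$ earns $1$ and $\alpha$ earns $0$. In every other case $\alpha'$ earns $3$. Both cases contradict the choice of $\beta$.

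Item 1 follows by taking $t=\omega$.

For item 2, take $\alpha'_t=\mathsf{cut}$. Against $\mathsf{ins}_{\alpha_t}$ this earns $3$. Against any other inspection it earns at least $1$, while $\alpha$ earns $0$. Against every remaining action except $\mathsf{end}$ it earns $3$. So $\beta_t=\mathsf{end}$.

For item 3, take $\alpha'_t=\mathsf{cash}$. As in item 2, $\beta_t$ is not an inspection. Hence $\alpha'$ earns $2$, and so does $\alpha$. This requires a later inspection of a letter of $\alpha$ outside $L$. ∎

Let $\alpha^0\in R\cap\Gamma_0^\omega$. Item 1 gives infinite rows $\alpha^0,\alpha^1,\dots$ in $R$ with $\alpha^k_s\to\alpha^{k+1}_s$ for all $k$ and $s$. Each has a constant phase, and the phases run through $0,1,\dots,q+1,1,\dots,q+1,\dots$. The tiles change only when the phase returns from $q+1$ to $1$, and they then respect vertical compatibility. The rows of phase $1$ thus give a vertically correct assignment of tiles to $\mathbb N\times\mathbb N$.

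By item 3 applied to $\alpha^0$, the first row has infinitely many tiles in $T_0$. Suppose that some row has $a_j$ at position $t-1$ and $b_j$ at position $t$. Its copy of phase $j$ has a letter of $Q$ at position $t$. Item 2 then gives a finite row in $R$ whose last letter is $(a_j,j+1)\in L$, contradicting item 3. So the assignment is a tiling of the required kind.

### E.3 From a tiling to survival

A tiling of the required kind gives infinite rows $\alpha^0\in\Gamma_0^\omega,\alpha^1,\alpha^2,\dots$ as above. Write $\alpha^k_{<t}$ for the prefix of length $t$. Let $Z$ consist of:

- all the rows $\alpha^k$;
- all rows $\alpha^k_{<t}\,\mathsf{end}$ with $t=0$ or $\alpha^k_{t-1}\notin L$;
- all strategies $\alpha^k_{<t}\,\mathsf{ins}_y$.

In every row of $Z$, each letter in $L$ is followed later by a letter outside $L$. For finite rows this holds by definition, and for $\alpha^0$ by recurrence. For the other infinite rows it holds because adjacent tiles differ and each positive phase has at most one letter in $L$.

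We show that $(Z,Z)$ is self-justifying. A strategy of the third kind earns the maximal payoff $3$ against $\alpha^0$, so it is undominated.

Let $\alpha\in Z$ be a row obtained from $\alpha^k$, and let $\alpha'$ be any strategy. If $\alpha$ is infinite and $\alpha'$ always plays its shadows, both earn $0$ against $\alpha^{k+1}$. Otherwise let $t$ be the first time at which $\alpha'_t$ is not the shadow of $\alpha_t$. Such a time exists for finite rows because $\mathsf{end}$ has no shadow. Put $\gamma=\alpha^{k+1}_{<t}$. Against $\gamma$, both strategies remain at $w$ until time $t$.

*Case 1: $\alpha'_t=\mathsf{cut}$ and $\alpha_t\in Q$.* Write $\alpha_t=(b_j,j)$. Either $t=0$, or the preceding tile differs from $a_j$. Hence $\gamma\,\mathsf{end}\in Z$, and $\alpha'$ earns $0$ against it.

*Case 2: $\alpha'_t=\mathsf{cash}$ and $\alpha_t\in L$.* Choose $s>t$ with $\alpha_s\in\Gamma\setminus L$. Both strategies earn $2$ against $\alpha^{k+1}_{<s}\,\mathsf{ins}_{\alpha_s}\in Z$.

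*Case 3: all other possibilities.* Against $\gamma\,\mathsf{ins}_{\alpha_t}\in Z$, the row $\alpha$ earns at least $1$. The strategy $\alpha'$ earns the same if $\alpha'_t=\alpha_t$, and at most $1$ otherwise.

In no case does $\alpha'$ dominate $\alpha$ against $Z$. By Fact 1(1), $Z\subseteq R$, so $\alpha^0\in R\cap\Gamma_0^\omega$. The game is computable from the tiles, which completes the reduction. ∎
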